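\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{indentfirst}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\Cay}[2]{{\rm Cay}(#1,#2)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\title{\MakeUppercase{\large a short proof that storage codes on triangle-free graphs can have rate approaching one}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A storage code on a graph places a bit at every vertex so that each bit can be computed from the adjacent bits. Huang and Xiang proved that their generalized Hamming family of triangle-free Cayley graphs carries binary linear storage codes of rate arbitrarily close to one. We give a short proof of their theorem. We regard the vertices as the cells of an array, check that every array with even line sums is a codeword, and count the lines. As a supplement, we find the exact rate of each code in the family.
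\end{abstract}

\noindent{\small\textbf{\textit{Keywords.}}} Storage code, Triangle-free graph, Cayley graph, Product code

\section{Introduction}

Let $\Gamma$ be a simple graph on $N$ vertices. A set of binary words indexed by the vertices is a \textit{storage code} on $\Gamma$ if the entry of a codeword at any vertex is determined by its entries at the neighbors of that vertex. The notion is due to Mazumdar \cite{Maz} and to Shanmugam and Dimakis \cite{SD}, and it also arises in guessing games \cite{CDR,CM}. We study the \textit{full-parity} storage code
\[
\scrC(\Gamma)=\Big\{c:V(\Gamma)\to\F \ \Big\vert\ c(v)=\sum_{w\sim v}c(w)\text{ for every vertex }v\Big\},
\]
which is the null space of $H=A(\Gamma)+I$ over $\F$. The \textit{rate} of a linear code $\scrC$ of length $N$ is $R(\scrC)=\dim\scrC/N$.

A complete graph gives the even-weight code, of rate $1-1/N$, while a bipartite graph never gives more than $1/2$. Christofides and Markstr\"om \cite{CM} conjectured that the bound $1/2$ holds for all triangle-free graphs. Cameron, Dang and Riis \cite{CDR} found counterexamples, and Barg and Z\'emor \cite{BZ} constructed the Hamming family, whose rates tend to $3/4$. Several proofs now show that the rate can approach one.

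\vspace{0.1in}
\noindent\textbf{Earlier Proofs}
\begin{itemize}
\item \textit{Incidence geometry:} Codenotti, Pudl\'ak and Resta \cite{CPR} found triangle-free graphs of minrank $O(N^{3/4})$; see the account in \cite{GH}. Lu, Wu and Zhou \cite{LWZ} recently obtained this bound for the rank of $H$ itself. They stack ordered layers of point--line flags of an affine plane, exclude transitive triangles from a digraph on the flags, and use a matrix factorization from \cite{CPR}.

\item \textit{The polynomial method:} Golovnev and Haviv \cite{GH} bounded the minrank of generalized Kneser graphs. Deng, Huang, Weng and Xiang \cite{DHWX} treated coset graphs of double-error-correcting BCH codes. Zabokritskiy \cite{Zab} treated more general BCH codes by combining a degree bound, the Croot--Lev--Pach lemma and a binomial tail estimate.

\item \textit{Extensions of the Hamming family:} Barg, Schwartz and Yohananov \cite{BSY} gave a recursive construction and analyzed it with block matrices. Huang and Xiang \cite{HX} gave the construction below. They bound its rate from below through the dimensions of ideals in a group algebra, and from above through a theorem of \cite{BZ}.
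\end{itemize}

Fix positive integers $r,k$. Let $E$ be the set of nonzero vectors of even weight in $\F^r$, and put $m=|E|=2^{r-1}-1$. For $e\in E$, let $W_e\subseteq(\F^k)^E$ consist of the words that vanish outside position $e$. In the vector space $V=\F^r\times(\F^k)^E$, take
\[
S=\{(u,0)\mid u\text{ has odd weight}\}\ \cup\ \{(e,w)\mid e\in E,\ 0\ne w\in W_e\}.
\]
Let $\Gamma_{r,k}=\Cay{V}{S}$, the graph on $V$ in which $v\sim v'$ when $v+v'\in S$, and let $\scrC_{r,k}=\scrC(\Gamma_{r,k})$.

These are exactly the codes of \cite{HX}, where $\scrC_{r,k}$ is written as the annihilator of the element
\[
f_{r,k}=\prod_{j=1}^{r}(x_{mk+j}+1)+\sum_{i=0}^{m-1}h_i\prod_{j=1}^{k}(x_{ik+j}+1)
\]
of the group algebra $\F[V]$, with $h_i$ running through the monomials of the elements $(e,0)$, $e\in E$. Indeed, the first product is the sum of all $(u,0)$, and the summand belonging to $e$ is the sum of all $(e,w)$ with $w\in W_e$. The terms $(e,0)$ cancel, so $f_{r,k}$ is the sum of the elements of $S\cup\{0\}$, and multiplication by it has matrix $H$.

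\begin{theorem}[The generalized Hamming family \cite{HX}]\label{main}
The graph $\Gamma_{r,k}$ is connected and triangle-free, and
\[
\lim_{k\to\infty}R(\scrC_{r,k})=1-\frac1{2^r}.
\]
In particular, binary linear storage codes on connected triangle-free graphs attain rates arbitrarily close to one.
\end{theorem}

We prove this theorem in Section \ref{proofs} without using any earlier result. Suppose that every line of a multidimensional binary array has even weight. An erased entry is then the sum of the other entries on one of its lines, but reading those entries directly would require a clique. Instead, we recover each of them in turn from a second line through it. A suitable choice of the second directions leaves no triangles.

Compared with the proofs listed above, this needs no geometry, polynomials, recursion or ring theory, and its only estimate is a count of equations. The gain is in simplicity; the rates converge much more slowly than those of \cite{LWZ}. Section \ref{exact}, which is not needed for Theorem \ref{main}, determines $R(\scrC_{r,k})$ exactly.

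\section{Storage codes on triangle-free graphs from arrays with even line sums}
\label{proofs}

Let $U$, $Q$ and $L$ be finite sets of sizes $n\ge2$, $q\ge2$ and $m\ge0$. Give some or all of the edges of the complete graph on $U$ one label each from $L$, in such a way that
\begin{equation}\label{once}
\text{in every triangle, some label appears on exactly one edge.}\tag{$*$}
\end{equation}

\begin{definition}\label{graph}
The graph $\Gamma$ has vertex set $U\times Q^L$. Two vertices $(a,x)$ and $(b,y)$ are adjacent if $a\ne b$ and one of the following holds:
\begin{itemize}
\item the edge $ab$ has a label $\ell$, and $x,y$ differ in position $\ell$ and nowhere else;
\item the edge $ab$ has no label, and $x=y$.
\end{itemize}
\end{definition}

The \textit{layer} $a$ is the set $\{a\}\times Q^L$; it is an independent set. A \textit{line} is a set of vertices obtained by letting one of the $m+1$ coordinates take all its values while the others stay fixed.

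\begin{theorem}\label{array}
The graph $\Gamma$ is triangle-free, and
\[
1-\frac1n-\frac mq\ \le\ R(\scrC(\Gamma))\ \le\ 1-\frac1n .
\]
\end{theorem}

\begin{proof}
A triangle of $\Gamma$ would meet three different layers. By \eqref{once}, some position would change exactly once as we walk around it, so we could not return to the starting vertex.

Let $\scrP$ be the space of binary words on the $N=nq^m$ vertices that sum to zero on every line. There are $N/n+mN/q$ lines, so $R(\scrP)\ge1-1/n-m/q$. Take $c\in\scrP$, a vertex $(a,x)$, and $b\ne a$. The neighbors of $(a,x)$ in layer $b$ are either all the other points of a line through $(b,x)$, or the point $(b,x)$ alone. In both cases their values add up to $c(b,x)$. Hence
\[
\sum_{w\sim(a,x)}c(w)=\sum_{b\ne a}c(b,x)=c(a,x),
\]
where the last equality uses the line $U\times\{x\}$. Thus $\scrP\subseteq\scrC(\Gamma)$, which gives the lower bound.

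Since a layer is independent, a codeword is determined by its $N-N/n$ entries outside that layer. This gives the upper bound.
\end{proof}

The most obvious labeling already yields rates approaching one.

\begin{corollary}
For every $n\ge2$ there is a triangle-free graph $\Gamma$ with $R(\scrC(\Gamma))\ge1-2/n$.
\end{corollary}

\begin{proof}
Give every edge its own label, so that $m=\binom n2$, and take $q=nm$.
\end{proof}

Another labeling yields the generalized Hamming family.

\begin{proof}[Proof of Theorem \ref{main}]
Take $U=\F^r$, $Q=\F^k$ and $L=E$, and label the edge $ab$ by $a+b$ whenever $a+b$ has even weight. Then Definition \ref{graph} says that $(a,x)\sim(b,y)$ exactly when $(a+b,x+y)\in S$, so $\Gamma=\Gamma_{r,k}$.

Among three distinct vectors, two have weights of the same parity, so every triangle has a labeled edge. The three pairwise sums are distinct, so \eqref{once} holds. By Theorem \ref{array}, the graph is triangle-free and
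\[
1-\frac1{2^r}-\frac m{2^k}\ \le\ R(\scrC_{r,k})\ \le\ 1-\frac1{2^r}.
\]
Since $m$ depends only on $r$, the limit follows. Finally, the vectors $(u,0)\in S$ span $\F^r\times\{0\}$, and the other elements of $S$ then supply every $\{0\}\times W_e$. So $S$ spans $V$, and the graph is connected.
\end{proof}

\noindent\textbf{Remarks.}
The space $\scrP$ is a product of even-weight codes in the sense of Elias \cite{Elias}. For $\Gamma_{r,k}$ it is the subcode that appears in \cite{HX} as a product of ideals, so its use here is due to Huang and Xiang. What we add is the description of the graph by labels and lines. It makes both the inclusion $\scrP\subseteq\scrC(\Gamma)$ and the absence of triangles immediate, and it shows that no group structure is needed. Counting the lines is akin to splitting $H$ into a Kronecker product of an all-one matrix with an identity matrix, plus a matrix of small rank. That splitting is used in \cite{BSY} for the Hamming family and in \cite{LWZ} for layers of flags.

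The independent-set bound is standard; see \cite{CDR}. Here it replaces the theorem of Barg and Z\'emor invoked in \cite{HX}, and it applies to every storage code on $\Gamma_{r,k}$, linear or not.

\vspace{0.1in}
\noindent\textbf{The Number of Edges}
\vspace{0.1in}

The graph $\Gamma_{r,k}$ has $N=2^{r+mk}$ vertices and is regular of degree $|S|=2^{r-1}+m(2^k-1)$. For fixed $r\ge2$ it therefore has $O(N^{1+1/m})$ edges, which is the sparsity estimate of \cite{HX}.

\section{Exact rates of the generalized Hamming codes}
\label{exact}

The bounds above suffice for the limit. With a little linear algebra, we can also count the codewords that lie outside $\scrP$.

\begin{theorem}\label{formula}
For $r\ge2$ and $k\ge1$,
\[
R(\scrC_{r,k})=\frac12+\left(\frac12-\frac1{2^r}\right)\left(1-\frac1{2^{k-1}}\right)^{m}.
\]
\end{theorem}

\begin{proof}
Keep $U=\F^r$ and $Q=\F^k$, and write the ambient space as $\F^U\otimes\bigotimes_{e\in E}\F^Q$. On the first factor, let $J$ be the all-one matrix and $T_e$ the translation by $e$. Let $J_e$ be the all-one matrix on the factor indexed by $e$. The set $S\cup\{0\}$ is the symmetric difference of $U\times\{0\}$ and the sets $\{e\}\times W_e$, so
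\[
H=J+\sum_{e\in E}T_eJ_e .
\]
The summands commute, and each has square zero because $|U|$ and $|Q|$ are even. Hence $H^2=0$.

Write $\F^Q=M\oplus Z$, where $M$ is spanned by a unit vector $\delta$ and the all-one vector $\mathbf 1$, and $Z$ is a complement of $\langle\mathbf 1\rangle$ in the even-weight code. The all-one matrix maps $\delta\mapsto\mathbf 1\mapsto0$ and vanishes on $Z$. So the ambient space is a direct sum of $H$-invariant subspaces $X_B$, one for each $B\subseteq E$, where $X_B$ has $M$ in the factors indexed by $B$ and $Z$ in those indexed by $E\setminus B$.

Since $\dim Z=2^k-2$, the subspace $X_\emptyset$ accounts for a fraction $\theta=(1-2^{1-k})^m$ of the total dimension. On it $H=J$, so the kernel has dimension $(1-2^{-r})\dim X_\emptyset$.

If $B\ne\emptyset$, choose $e\in B$, and let $D$ act on $X_B$ through the factor $e$ by $\mathbf 1\mapsto\delta\mapsto0$. Then $J_eD+DJ_e=I$. The map $G=T_eD$ commutes with every summand of $H$ other than $T_eJ_e$, so $HG+GH=I$ on $X_B$. Thus $Hc=0$ implies $c=HGc$. Together with $H^2=0$, this shows that the kernel and the image of $H$ on $X_B$ coincide, and so have dimension $\frac12\dim X_B$.

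Adding over $B$ gives $R(\scrC_{r,k})=(1-2^{-r})\theta+\frac12(1-\theta)$, as claimed.
\end{proof}

\noindent\textbf{Remark.}
The last step is the usual contracting homotopy argument. For $r=2$, Theorem \ref{formula} gives $3/4-2^{-k-1}$, the rate of the Hamming family found in \cite{BZ}.

\begin{thebibliography}{99}

\bibitem{BSY} A. Barg, M. Schwartz and L. Yohananov, Storage codes on coset graphs with asymptotically unit rate, arXiv:2212.12117.

\bibitem{BZ} A. Barg and G. Z\'emor, High-rate storage codes on triangle-free graphs, \textit{IEEE Trans. Inform. Theory} 68 (2022); arXiv:2110.02378.

\bibitem{CDR} P. J. Cameron, A. N. Dang and S. Riis, Guessing games on triangle-free graphs, \textit{Electron. J. Combin.} 23 (2016); arXiv:1410.2405.

\bibitem{CM} D. Christofides and K. Markstr\"om, The guessing number of undirected graphs, \textit{Electron. J. Combin.} 18 (2011).

\bibitem{CPR} B. Codenotti, P. Pudl\'ak and G. Resta, Some structural properties of low-rank matrices related to computational complexity, \textit{Theoret. Comput. Sci.} 235 (2000), 89--107.

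\bibitem{DHWX} H. Deng, H. Huang, G. Weng and Q. Xiang, The BCH family of storage codes on triangle-free graphs is of unit rate, arXiv:2310.04820.

\bibitem{Elias} P. Elias, Error-free coding, \textit{Trans. IRE Prof. Group Inform. Theory} 4 (1954), 29--37.

\bibitem{GH} A. Golovnev and I. Haviv, The (generalized) orthogonality dimension of (generalized) Kneser graphs: bounds and applications, \textit{36th Computational Complexity Conference} (2021); arXiv:2002.08580.

\bibitem{HX} H. Huang and Q. Xiang, Construction of storage codes of rates approaching one on triangle-free graphs, arXiv:2301.01668.

\bibitem{LWZ} Y. Lu, Q. Wu and Q. Zhou, Triangle-free Rank--Ramsey graphs from ordered incidence lifts, arXiv:2610.22902.

\bibitem{Maz} A. Mazumdar, Storage capacity of repairable networks, \textit{IEEE Trans. Inform. Theory} 61 (2015).

\bibitem{SD} K. Shanmugam and A. G. Dimakis, Bounding multiple unicasts through index coding and locally repairable codes, \textit{IEEE International Symposium on Information Theory} (2014).

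\bibitem{Zab} A. L. Zabokritskiy (Yohananov), Asymptotically unit-rate storage codes from binary BCH codes, arXiv:2610.01733.

\end{thebibliography}

\end{document}
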